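\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PA}{\mathbb{P}_{\mathrm{A}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\algtop}[1]{\par\medskip\hrule\smallskip\noindent #1\par\smallskip\hrule\smallskip}
\newcommand{\algend}{\par\hrule\medskip}

\title{A Short Analysis of the Sequential Algorithm\\ for Generating Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayati, Kim and Saberi proved that a weighted edge-by-edge procedure generates an
asymptotically uniform simple graph with $m$ edges and given degrees in time
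$O(m\,d_{\max})$, provided that $d_{\max}=O(m^{1/4-\tau})$ for some $\tau>0$. They also
derived fully polynomial randomized approximation schemes for counting and generating
such graphs. We give a short, self-contained proof of both results, valid for
$d_{\max}=o(m^{1/4}/\sqrt{\log m})$. Polynomial concentration is replaced by one
observation: apart from the effect on the last $4d_{\max}^2$ steps, altering two edges of
a run changes its probability by a bounded factor. McKay's enumeration formula is a
consequence of the proof, not an input.

We also show that their theorem on $d$-regular graphs follows, for all $d=o(n^{1/2})$,
from Jensen's inequality and the McKay--Wormald formula.
\end{abstract}

\section{Introduction}

A natural way to build a random simple graph with degrees $d_1,\dots,d_n$ is to insert its
$m$ edges one at a time, never creating a loop or a repeated edge. Such a procedure is
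easy to run. It is harder to analyze, because a given graph can be reached in $m!$ orders
and these can have very different probabilities. This paper gives an elementary way to
evaluate the sum over orders.

\paragraph{The Result.}
The procedure of Bayati, Kim and Saberi \cite{BKS} joins two non-adjacent vertices $u,v$
with probability proportional to $\hat d_u\hat d_v(1-d_ud_v/4m)$, where $\hat d_u$ is the
number of edges that $u$ still lacks. Their main theorem concerns
$d_{\max}=O(m^{1/4-\tau})$. It says that the procedure takes expected time
$O(m\,d_{\max})$, succeeds with probability $1-o(1)$, and produces \emph{every} graph with
$1+o(1)$ times the uniform probability. Importance sampling then gives a fully polynomial
randomized approximation scheme (FPRAS) for counting and for generation. We prove all of
this from first principles, assuming only $d_{\max}^4\log^2m=o(m)$. We also reprove their
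theorem on regular graphs, with $d=o(n^{1/2})$ in place of $d=O(n^{1/2-\tau})$.

\paragraph{Related Work.}
For regular graphs the procedure is due to Steger and Wormald \cite{SW}, and Kim and Vu
\cite{KV} analyzed it for $d=O(n^{1/3-\tau})$. The proof in \cite{BKS} extends that of Kim
and Vu. It passes to a model with independent edges, divides the orders into a hierarchy of
classes, and applies Vu's inequality \cite{Vu} to several polynomials at every scale.
Van Ieperen and Kryven \cite{IK} adapted this method to digraphs.

The latest treatment we know, by Kryven, Versendaal and de Vries \cite{KVV}, allows
$d_{\max}=O(m^{1/4}/\log m)$. It also rests on Vu's inequality, and it handles failure by
stochastic ordering and double counting. Its setting is much more general than ours and
its error terms are sharper, while our range of degrees is slightly larger.

Other algorithms sample exactly in linear expected time, for $d_{\max}^4=O(m)$ \cite{AGW}
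and for regular graphs with $d=O(n^{1/2})$ \cite{RW}. They repair a random multigraph, and
so do not address the distribution of the sequential procedure.

\paragraph{Our Technical Contribution.}
Our analysis of the procedure uses no concentration inequality. It rests on a stability
estimate, Lemma~\ref{lem:stable}, which is used three times.
\begin{enumerate}
\item It shows that any three edges have almost uniform positions, even after the orders
are exponentially tilted. The required exponential moment then follows from a first
moment.
\item It shows that the last few edges are spread over the graph, so that the last steps
contribute a factor $1+o(1)$.
\item It allows a two-edge switching, which bounds the probability of failure.
\end{enumerate}
The tilt has a free parameter $s$. The value $s=1$ gives uniformity, and $s=-1$ and $s=2$
give the two variance bounds for the FPRAS.

Several ingredients are borrowed. The expansion over orders, the count of unsuitable
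pairs and the implementation by rejection come from \cite{SW,BKS}. Inequality
\eqref{eq:2d} and its proof, which we include, come from \cite{BKS}. Switchings go back to
McKay \cite{McKay}, and Molloy, Surya and Warnke \cite{MSW} applied them to the
trajectories of a related process. Computing a logarithmic moment generating function by
integrating the tilted mean is the classical method of thermodynamic integration.

\paragraph{Organization of the Paper.}
Section~\ref{sec:alg} gives the procedure and the theorems, and Section~\ref{sec:idea}
gives the notation and the stability estimate. Section~\ref{sec:analysis} deduces the
theorems from four lemmas, whose proofs occupy
Sections~\ref{sec:fail}--\ref{sec:tilt}.

\section{The Algorithm}\label{sec:alg}

Let $\bar d=(d_1,\dots,d_n)$ be a graphical sequence with sum $2m$, and let $\cL$ be the
set of simple graphs on $\{1,\dots,n\}$ with these degrees. We discard isolated vertices,
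so $n\le 2m$. Arithmetic operations and random choices have unit cost. Write
\[
d=d_{\max},\qquad w_{uv}=1-\frac{d_ud_v}{4m},\qquad \xi=\frac{d^4\log^2m}{m},
\]
\[
\lambda=\frac1{2m}\sum_u\binom{d_u}2,\qquad
L=\frac{(2m-1)!!}{\prod_ud_u!}\,\ee^{-\lambda-\lambda^2}.
\]
Limits are taken as $m\to\infty$. Note that $d=O(m^{1/4-\tau})$ implies $\xi=o(1)$.

\algtop{Procedure \textbf{A} \cite{BKS}}
\begin{itemize}
\item[(1)] Start from $E=\emptyset$, $P=1$ and $\hat d_u=d_u$ for all $u$.
\item[(2)] Let $Z$ be the sum of $\hat d_u\hat d_vw_{uv}$ over the pairs $uv\notin E$ of
distinct vertices. If $Z>0$, select such a pair with probability
$\hat d_u\hat d_vw_{uv}/Z$, multiply $P$ by this probability, put $uv$ in $E$, decrease
$\hat d_u$ and $\hat d_v$ by one, and repeat this step.
\item[(3)] If $|E|=m$, return the graph with edge set $E$ and the number $N=1/(m!\,P)$.
Otherwise declare failure and return $N=0$.
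\end{itemize}
\algend

Let $\PA(G)$ be the probability that $G$ is returned. The theorems are numbered as in
\cite{BKS}.

\begin{theorem}\label{thm:main}
Suppose that $\xi=o(1)$. Procedure A can be implemented in expected time $O(md)$, and it
fails with probability $O(d^4/m)$. Uniformly over $G\in\cL$,
\[
\PA(G)=\frac{1+O(\xi)}{|\cL|}.
\]
Moreover $|\cL|=(1+O(\xi))L$, which is McKay's asymptotic formula \cite{McKay}.
\end{theorem}

\begin{theorem}\label{thm:reg}
Suppose that all degrees equal $d=o(n^{1/2})$. Then $\PA(G)\ge(1-o(1))/|\cL|$ for every
$G\in\cL$, and $\PA(G)\le(1+o(1))/|\cL|$ for all but $o(|\cL|)$ graphs. The total
variation distance between the output and a uniform element of $\cL$ is $o(1)$.
\end{theorem}

The last theorem concerns two algorithms described in Section~\ref{sec:schemes}.

\begin{theorem}\label{thm:fpras}
Suppose that $\xi=o(1)$, and let $0<\epsilon,\delta\le1/2$. In expected time
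$O(md\,\epsilon^{-2}\log(1/\delta))$, CountGraphs returns a number that lies within a
factor $1\pm\epsilon$ of $|\cL|$ with probability at least $1-\delta$. In expected time
$O(md\,\epsilon^{-2})$, GenerateGraph returns each $G\in\cL$ with probability within a
factor $1\pm\epsilon$ of $1/|\cL|$.
\end{theorem}

Except in the proof of Theorem~\ref{thm:reg}, we assume that $\xi=o(1)$ and that $m$ is
large. All implied constants are then absolute. In Theorem~\ref{thm:fpras}, the finitely
many inputs with small $m$ are handled by listing $\cL$.

\section{Definitions and the Main Idea}\label{sec:idea}

\subsection{Runs of the configuration model}

Give each vertex $u$ a set $W_u$ of $d_u$ \emph{mini-vertices}. A pair of mini-vertices
from $W_u$ and $W_v$ has \emph{weight} $w=w_{uv}$. A matching $H$ of mini-vertices
projects to a multigraph, and we call $H$ \emph{simple} if this multigraph is simple. The
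mini-vertices not covered by $H$ are \emph{free}. A pair of free mini-vertices is
\emph{suitable} if its two vertices are distinct and not joined by $H$. Procedure A is the
projection of the process that repeatedly adds a suitable pair, with probability
proportional to its weight.

A \emph{run} is an ordered perfect matching $\sigma=(e_1,\dots,e_m)$ of the mini-vertices,
not necessarily simple. We number the positions \emph{backwards}: $e_m$ is chosen first and
$e_1$ last. Thus, with $k$ steps to go, the matching already built is
$H_k=\{e_{k+1},\dots,e_m\}$, and the pairs still to come are $S_k=\{e_1,\dots,e_k\}$. At
this stage there are $T_k=\binom{2k}2$ free pairs, and $k^2\le T_k\le2k^2$. Let $U_k$ and
$\Delta_k=T_k-U_k$ be the numbers of suitable and unsuitable ones. Let $Z_k$ be the total
weight of the suitable ones, and put
\begin{equation}\label{eq:Psi}
\Psi_k=T_k-Z_k=\Delta_k+\sum_{\text{suitable }e}\bigl(1-w(e)\bigr),
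\qquad x_k=\frac{\Psi_k}{T_k}.
\end{equation}
A free mini-vertex lies in at most $(d-1)+(d-1)^2\le d^2$ unsuitable pairs, and
$1-w\le d^2/4m$. Therefore
\begin{equation}\label{eq:crude}
\Delta_k\le kd^2,\qquad 0\le x_k\le 2d^2/k.
\end{equation}
Set $K=4d^2$, so that $x_k\le1/2$ for $k>K$. Define
\[
F(\sigma)=-\sum_{k>K}\log(1-x_k),\qquad R(\sigma)=\prod_{k\le K}\frac1{1-x_k}\ \ge 1.
\]
The function $F$ is defined for all runs. We use $R$ only for simple runs, where $e_k$ is
suitable at stage $k$ and so $x_k<1$.

\begin{lemma}\label{lem:stable}
If two runs $\sigma,\sigma'$ differ in only two positions, then
$|F(\sigma)-F(\sigma')|\le6$. If $\sigma'$ is obtained by transposing $e_i$ and $e_j$,
where $i<j$, then also $|F(\sigma)-F(\sigma')|\le48d^2/i$.
\end{lemma}

\begin{proof}
Consider the effect on the sum $\Psi$ in \eqref{eq:Psi} of adding one pair to a matching.
The free pairs through two mini-vertices disappear, and they contributed at most
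$2(d^2+2m\cdot d^2/4m)=3d^2$. At most $d^2$ other pairs become unsuitable. So $\Psi$
changes by at most $3d^2$.

Each of $H_k(\sigma)$ and $H_k(\sigma')$ is obtained from their intersection by adding at
most two pairs. Hence $x_k$ differs by at most $12d^2/k^2$ between the two runs, and the
$k$th term of $F$ differs by at most $24d^2/k^2$. Summing over $k>K$ gives the first
bound. A transposition leaves $H_k$ unchanged for $k<i$, and summing over $k\ge i$ gives
the second.
\end{proof}

Here is how the lemma will be used. We shall see that $\PA(G)$ is an explicit multiple of
the average of $\ee^FR$ over the orders of $G$. If the orders are weighted by $\ee^{sF}$,
then the mean of $F$ is the logarithmic derivative of the average of $\ee^{sF}$. So it is
enough to know this mean for each $s$. Now $F$ is essentially a sum of terms that each
involve at most three edges, and by Lemma~\ref{lem:stable} the weighting hardly affects
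where three given edges lie. The mean is therefore almost independent of $s$.

\subsection{The approximation schemes}\label{sec:schemes}

The following are the schemes of \cite{BKS}, with two adjustments explained below.

\algtop{Algorithm \textbf{CountGraphs}}
\begin{itemize}
\item[(1)] Average the values of $N$ from $O(\epsilon^{-2})$ independent executions of
Procedure A.
\item[(2)] Return the median of $O(\log(1/\delta))$ independent averages of this kind.
\end{itemize}
\algend

\algtop{Algorithm \textbf{GenerateGraph}}
\begin{itemize}
\item[(1)] Take a number $X$ with $|\cL|/2\le X\le2|\cL|$.
\item[(2)] Execute Procedure A until it returns a graph $G$.
\item[(3)] Draw $r=O(\epsilon^{-2})$ independent uniform orders of the edges of $G$. For
each, compute the value $P$ that Procedure A would assign to it. Let $P_G$ be the average
of the numbers $m!\,P$.
\item[(4)] Return $G$ with probability $\min\{1,1/(4XP_G)\}$, and otherwise go back to (2).
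\end{itemize}
\algend

In \cite{BKS} the number $X$ comes from CountGraphs, so the guarantee holds on the event
that this estimate is accurate. Our proof covers that choice, but by
Theorem~\ref{thm:main} we can simply take $X=L$. Also, CountGraphs in \cite{BKS} returns
a single average. That suffices for fixed $\delta$, but Remark~\ref{rem:median} shows that
it does not give the stated dependence on $\delta$. We therefore use the standard median
device of \cite{JVV}.

\section{Analysis}\label{sec:analysis}

Fix $G\in\cL$ and a perfect matching $\cM$ that projects to $G$. The orders of the edges
of $G$ correspond to the orders $\sigma$ of $\cM$. Let $\E$ denote the average over these
$m!$ runs. Along $\sigma$ the factors $\hat d_u$ multiply to $\prod_ud_u!$, and
$\prod_kT_k=m!\,(2m-1)!!$. So the probability $P(\sigma)$ that Procedure A inserts the
edges of $G$ in this order satisfies
\begin{equation}\label{eq:P}
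m!\,P(\sigma)=m!\prod_ud_u!\prod_{k=1}^m\frac{w(e_k)}{Z_k}
=\frac{\prod_ud_u!}{(2m-1)!!}\,\ee^FR\prod_{uv\in G}w_{uv}.
\end{equation}
Put $\gamma=\sum_{uv\in G}d_ud_v/4m$ and $\mu=\lambda+\lambda^2+\gamma$. The last product
in \eqref{eq:P} is $\exp(-\gamma+O(d^4/m))$. Hence, with $f(\sigma)=L\,m!\,P(\sigma)$,
\begin{equation}\label{eq:f}
f=\ee^{F-\mu+O(d^4/m)}R,\qquad \PA(G)=\frac{\E f}{L}.
\end{equation}
For $|s|\le2$, let $\PP_s$ be the distribution on the orders of $\cM$ that is proportional
to $\ee^{sF}$, and let $\E_s$ be its expectation. The next two lemmas hold uniformly in
$G$ and $s$. They are proved in Section~\ref{sec:tilt}.

\begin{lemma}\label{lem:mean}
$\E_sF=\mu+O(\xi)$.
\end{lemma}

\begin{lemma}\label{lem:last}
$\E_sR^2=1+O(d^4/m)$.
\end{lemma}

The derivative of $\log\E\ee^{sF}$ with respect to $s$ is $\E_sF$. Integrating
Lemma~\ref{lem:mean} from $0$ to $s$ gives $\E\ee^{sF}=\ee^{s\mu+O(\xi)}$. Since $R\ge1$,
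we have $|R^s-1|\le R^2-1$, so Lemma~\ref{lem:last} gives $\E_sR^s=1+O(\xi)$. Finally,
$\E(\ee^{sF}R^s)=\E\ee^{sF}\cdot\E_sR^s$. By \eqref{eq:f} we obtain the central estimate
\begin{equation}\label{eq:moments}
\E f^s=1+O(\xi)\qquad\text{for all } G\in\cL \text{ and } |s|\le2.
\end{equation}

Two more lemmas are proved in Sections~\ref{sec:fail} and~\ref{sec:time}.

\begin{lemma}\label{lem:fail}
Procedure A fails with probability $O(d^4/m)$.
\end{lemma}

\begin{lemma}\label{lem:time}
Procedure A has an implementation with expected running time $O(md)$. For a given order
$\sigma$, the number $P(\sigma)$ can be computed in time $O(md)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:f} and the case $s=1$ of \eqref{eq:moments}, every $G\in\cL$ has
$\PA(G)=(1+O(\xi))/L$. By Lemma~\ref{lem:fail} these probabilities sum to $1-O(d^4/m)$,
so $|\cL|=(1+O(\xi))L$. Lemma~\ref{lem:time} gives the running time.
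\end{proof}

\subsection{Proof of Theorem~\ref{thm:fpras}}

\emph{Counting.} Summing over all graphs and their orders, and using \eqref{eq:moments}
with $s=-1$, we find that the output $N$ of Procedure A satisfies
\[
\E_{\mathrm A}N=\sum_{G}\sum_\sigma\frac1{m!}=|\cL|,\qquad
\E_{\mathrm A}N^2=\sum_G\sum_\sigma\frac1{(m!)^2P(\sigma)}=L\sum_G\E f^{-1}
=(1+O(\xi))|\cL|^2.
\]
So $N/|\cL|$ has mean $1$ and variance $O(\xi)$. By Chebyshev's inequality, each average
in step (1) has relative error above $\epsilon$ with probability at most $1/16$. The median
of $t$ averages then does so with probability at most $2^t16^{-t/2}=2^{-t}$.
Lemma~\ref{lem:time} gives the running time.

\emph{Generation.} Given $G$, the ratio $Y=P_G/\PA(G)$ has mean $1$ and variance
$O(\xi/r)$, by \eqref{eq:moments} with $s=1,2$. Put $\alpha=1/(4X\PA(G))$, which lies in
$[1/16,1]$ by Theorem~\ref{thm:main}. The function $y\mapsto\min\{1,\alpha/y\}$ is
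$16$-Lipschitz and equals $\alpha$ at $y=1$. Hence step (4) accepts $G$ with probability
$\alpha(1+O(r^{-1/2}))$. For a suitable $r=O(\epsilon^{-2})$, one execution of Procedure A
therefore leads to the output $G$ with probability within a factor $1\pm\epsilon/3$ of
$1/(4X)$. This number does not depend on $G$, so the final output is within a factor
$1\pm\epsilon$ of uniform. Since $|\cL|/(4X)\ge1/8$, the expected number of executions is
$O(1)$. Each takes expected time $O(mdr)$, including step (3). \qed

\subsection{Jensen's inequality for regular graphs}

As in \cite{BKS}, we prove a lower bound on $\PA(G)$ and compare it with the formula of
McKay and Wormald \cite{MW}. This states that for $d=o(n^{1/2})$ the number of $d$-regular
graphs is
\begin{equation}\label{eq:MW}
|\cL|=\frac{(2m-1)!!}{(d!)^n}
\exp\Bigl(-\frac{d^2-1}4-\frac{d^3}{12n}+O(d^2/n)\Bigr),\qquad m=\frac{nd}2.
\end{equation}
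It is not used for Theorems~\ref{thm:main} and~\ref{thm:fpras}.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
All weights are equal, so they cancel. With $z_k=\Delta_k/T_k$ we have
\begin{equation}\label{eq:Preg}
m!\,P(\sigma)=\frac{(d!)^n}{(2m-1)!!}\prod_{k=1}^m\frac1{1-z_k}.
\end{equation}
Put $\bar z_k=\E z_k$. Since $-\log(1-z)\ge z+z^2/2$, Jensen's inequality shows that the
mean of the product is at least $\exp\sum_k(\bar z_k+\bar z_k^2/2)$.

There are $m(d-1)$ pairs of mini-vertices inside the sets $W_u$. Each is counted by
$\Delta_k$ when two given edges lie in $S_k$. There are $m(d-1)^2$ pairs that are parallel
to a pair of $\cM$ and disjoint from it. Each is counted when two given edges lie in $S_k$
and a third does not. Therefore
\[
\bar z_k=\frac{k-1}{2k-1}\Bigl(\frac{d-1}{m-1}+\frac{(d-1)^2(m-k)}{(m-1)(m-2)}\Bigr)
=\frac{d-1+(d-1)^2(1-k/m)}{2m}+O\Bigl(\frac{d^2}{km}\Bigr).
\]
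As $d^3=o(m)$, summation gives
\[
\sum_k\bar z_k=\frac{d^2-1}4+o(1),\qquad
\frac12\sum_k\bar z_k^2=\frac{d^4}{24m}+o(1)=\frac{d^3}{12n}+o(1).
\]
By \eqref{eq:MW}, there is a positive $\theta=o(1)$ such that
$\PA(G)\ge(1-\theta)/|\cL|$ for all $G$. The excesses over this bound and the probability
of failure add up to $\theta$. So the total variation distance is at most $\theta$, and at
most $\sqrt\theta\,|\cL|$ graphs have an excess above $\sqrt\theta/|\cL|$.
\end{proof}

\begin{remark}\label{rem:median}
A single average would not do in CountGraphs. Let $G$ consist of $d^5$ disjoint cliques on
$d+1$ vertices, so that $m=\Theta(d^7)$. Reserve one edge in each of $d^4$ cliques. Insert
the other edges clique by clique, and then the reserved ones. For $k\le d^4$ we have
$\Delta_k=0$. For larger $k$ we have $\Delta_k=O(kd+d^4)$, since unsuitable pairs other
than loops occur only in the clique being built. By \eqref{eq:Preg} and \eqref{eq:MW},
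this order gives $N=|\cL|\exp(d^2/4-O(d\log d))$, and it has probability
$\exp(-O(m\log m))$. Take $\epsilon=1/2$ and $\delta=\exp(-m^2)$. For large $d$, an average
of $O(\epsilon^{-2}\log(1/\delta))=O(m^2)$ values of $N$ then exceeds $2|\cL|$ with
probability greater than $\delta$.
\end{remark}

\section{The Probability That Procedure A Fails}\label{sec:fail}

\begin{proof}[Proof of Lemma~\ref{lem:fail}]
Follow the weighted process for $m-K$ steps. It cannot stop during these, because
$x_k\le1/2$ for $k>K$. Then choose each of the last $K$ pairs uniformly among all free
pairs, suitable or not. The resulting run has distribution
\[
\QQ(\sigma)=\frac{\ee^{F(\sigma)}\prod_{k>K}w(e_k)}{\prod_{k=1}^mT_k}
\]
on the set $\Omega$ of runs for which $H_K$ is simple. The unmodified process produces a
simple run $\sigma$ with probability
$\QQ(\sigma)R\prod_{k\le K}w(e_k)\ge(1-d^4/m)\,\QQ(\sigma)$. So it suffices to show that
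the runs that are not simple have $\QQ$-probability $O(d^4/m)$.

For $j\le K$, let $\cB_j$ be the set of runs in $\Omega$ in which $e_j$ is a loop or is
parallel to another pair. These sets cover all runs in $\Omega$ that are not simple. Take
$\sigma\in\cB_j$ and write $e_j=\{a,b\}$. Choose $i>K$ such that no vertex of
$e_i=\{a',b'\}$ is equal or adjacent, in the multigraph of $\sigma$, to a vertex of $e_j$.
There are at least $m-K-2d(d+1)\ge m/2$ choices. Replace $e_j$ by $\{a,a'\}$ and $e_i$ by
$\{b,b'\}$. The new run $\sigma'$ lies in $\Omega$. By Lemma~\ref{lem:stable}, and since
all weights are in $[1/2,1]$, we have $\QQ(\sigma)\le2\ee^6\,\QQ(\sigma')$.

Conversely, $\sigma'$, $a$ and $b$ determine $\sigma$ and $i$. Given $\sigma'$, there are
two choices for $a$, which is in position $j$. The vertex of $b$ is still equal or adjacent
to that of $a$, because a pair parallel to $e_j$ cannot be $e_i$. So there are at most
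$d(d+1)\le2d^2$ choices for $b$. Summing over all $(\sigma,i)$ gives
\[
\frac m2\,\QQ(\cB_j)\le2\ee^6\cdot4d^2.
\]
Hence $\sum_{j\le K}\QQ(\cB_j)=O(Kd^2/m)=O(d^4/m)$.
\end{proof}

\section{The Running Time of Procedure A}\label{sec:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Store the free mini-vertices in an array and the current graph in adjacency lists. We have
\[
2Z=\Bigl(\sum_u\hat d_u\Bigr)^2-\frac1{4m}\Bigl(\sum_ud_u\hat d_u\Bigr)^2
-\sum_u\hat d_u^{\,2}w_{uu}-2\sum_{uv\in E}\hat d_u\hat d_vw_{uv}.
\]
Inserting an edge changes $O(d)$ terms in these four sums. So $Z$ and $P$ can be updated in
time $O(d)$ per step, which proves the second assertion.

While $Z>0$, select the next pair by drawing free pairs uniformly until one is accepted.
An unsuitable pair is rejected, and a suitable pair is accepted with probability equal to
its weight. Each draw costs $O(d)$, and the expected number of draws at stage $k$ is
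$T_k/Z_k$. For $k>K$ this is at most $2$. For $k\le K$ it is at most $2T_K/U_k$. The
number of suitable pairs decreases strictly at every step, so the last stages together
need an expected number of draws at most
$2T_K\sum_{i=1}^{T_K}1/i=O(d^4\log m)=O(m)$.
\end{proof}

\section{Estimates for Tilted Orders}\label{sec:tilt}

In this section $G$, $\cM$ and $s\in[-2,2]$ are fixed.

\subsection{Proof of Lemma~\ref{lem:mean}}

\emph{The positions of three edges.}
Let $g_1,g_2,g_3$ be distinct pairs of $\cM$, and let $\pi(i_1,i_2,i_3)$ be the
$\PP_s$-probability that they occupy the distinct positions $i_1,i_2,i_3$. They can be
moved from there to the positions $m,m-1,m-2$ by a fixed sequence of at most three
transpositions, none involving a position below $i=\min\{i_1,i_2,i_3\}$. This is a
bijection between the two events. By Lemma~\ref{lem:stable} it changes $F$ by
$O(\min\{1,d^2/i\})$. Thus
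\[
\pi(i_1,i_2,i_3)=\pi(m,m-1,m-2)
\Bigl(1+O\Bigl(\frac{d^2}{i_1}+\frac{d^2}{i_2}+\frac{d^2}{i_3}\Bigr)\Bigr).
\]
Summing over all triples gives $\pi(m,m-1,m-2)=m^{-3}(1+O(d^2\log m/m))$. Now let $k>K$,
and put $q=k/m$ and $\eta=d^2\log m/k$. Summing over $i_1,i_2\le k$, first with $i_3$
arbitrary and then with $i_3>k$, gives
\begin{align}
\PP_s(g_1,g_2\in S_k)&=q^2(1+O(\eta)),\label{eq:two}\\
\PP_s(g_1,g_2\in S_k,\ g_3\notin S_k)&=q^2(1-q)(1+O(\eta)).\label{eq:three}
\end{align}

\emph{The mean of $x_k$.}
By \eqref{eq:Psi}, there are three contributions to $\Psi_k$. In each of them the pairs of
$\cM$ involved are distinct, because $G$ is simple.
\begin{itemize}
\item[(i)] There are $2m\lambda$ pairs $\{a,b\}$ inside the sets $W_u$. Such a pair is
counted by $\Delta_k$ when the two pairs of $\cM$ through $a$ and $b$ lie in $S_k$.
\item[(ii)] There are $\chi=\sum_{uv\in G}(d_u-1)(d_v-1)$ pairs $\{a,b\}$ that are parallel
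to some $g\in\cM$ and disjoint from it. Such a pair is counted by $\Delta_k$ when the pairs
of $\cM$ through $a$ and $b$ lie in $S_k$ and $g$ does not.
\item[(iii)] In the sum of $1-w$, replace the suitable pairs by the free pairs outside
$\cM$. By \eqref{eq:crude} this changes the sum by at most
$(\Delta_k+k)d^2/4m=O(kd^4/m)$. A pair outside $\cM$ is free when the two pairs of $\cM$
that meet it lie in $S_k$. The total of $1-w$ over all pairs outside $\cM$ is
$\omega=(\sum_ud_u^2)^2/8m+O(d^2)$.
\end{itemize}
Each of $2m\lambda$, $\chi$ and $\omega$ is $O(md^2)$, and
$q^2/T_k=(1+O(1/k))/(2m^2)$. So \eqref{eq:two} and \eqref{eq:three} give
\begin{equation}\label{eq:meanx}
\E_sx_k=\frac{2m\lambda+(1-k/m)\chi+\omega}{2m^2}+O\Bigl(\frac{d^4\log m}{km}\Bigr).
\end{equation}

\emph{Summation.}
The main term in \eqref{eq:meanx} is $O(d^2/m)$. By \eqref{eq:crude},
$-\log(1-x_k)=x_k(1+O(d^2/k))$ for $k>K$. So \eqref{eq:meanx} also holds with
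$-\log(1-x_k)$ in place of $x_k$. We sum over $k>K$, and add the main terms for $k\le K$
at a cost of $O(d^4/m)$. This gives
\[
\E_sF=\lambda+\frac{\chi}{4m}+\frac{\omega}{2m}+O(\xi).
\]
Since $\sum_{uv\in G}(d_u+d_v)=\sum_ud_u^2=2m(2\lambda+1)$, we have
\[
\frac\chi{4m}=\gamma-\lambda-\frac14,\qquad
\frac\omega{2m}=\Bigl(\lambda+\frac12\Bigr)^2+O(d^2/m).
\]
Hence $\E_sF=\lambda+\lambda^2+\gamma+O(\xi)$. \qed

\subsection{Proof of Lemma~\ref{lem:last}}

Put $\rho_k=T_k/U_k$. Since $Z_k\ge(1-d^2/4m)U_k$, we have
$1\le R\le(1+O(d^4/m))\prod_{k\le K}\rho_k$. So it suffices to bound the second moment of
this product from above.

\emph{Exposing the last edges.}
Reveal $e_1,e_2,\dots,e_K$ in turn. Let $c_j$ be the number of pairs $\{a,b\}$, with
$a\in e_j$ and $b\in e_1\cup\dots\cup e_{j-1}$, whose vertices are equal or adjacent in
$G$. Put $y_j=c_j/(4j-3)\in[0,1]$. Every unsuitable pair at stage $k$ is counted by some
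$c_j$ with $j\le k$, and $T_k=\sum_{j\le k}(4j-3)$. Hence
\begin{equation}\label{eq:U}
U_k\ge\sum_{j\le k}(4j-3)(1-y_j).
\end{equation}
Condition on $e_1,\dots,e_{j-1}$. Exchanging two candidates for $e_j$ changes the
probability of an order by a factor at most $\ee^{12}$, by Lemma~\ref{lem:stable}. So each
of the $m-j+1$ candidates has conditional probability $O(1/m)$. For each of the $2(j-1)$
mini-vertices $b$, at most $2d^2$ mini-vertices $a$ can contribute to $c_j$. Therefore
\begin{equation}\label{eq:y}
\E_s(y_j\mid e_1,\dots,e_{j-1})=O(d^2/m).
\end{equation}

\emph{Two bounds on $\rho_k$.}
Call a position $j$ \emph{heavy} if $y_j>1/2$, and \emph{light} otherwise. Let $\ell_k$ be
the number of light positions up to $k$. By \eqref{eq:U},
$U_k\ge\frac12\sum_{j\le\ell_k}(4j-3)\ge\ell_k^2/2$. So, if $\ell_k>0$,
\begin{equation}\label{eq:light}
\rho_k\le4k^2/\ell_k^2.
\end{equation}
We also have, for every $k$,
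\begin{equation}\label{eq:2d}
\rho_k\le2d.
\end{equation}
To see this, suppose that $h$ vertices have free mini-vertices, so that $h\ge2k/d$. If
$h\ge2d$, each free mini-vertex has at least $h-d\ge h/2\ge k/d$ suitable partners. If
$h<2d$, note that a free mini-vertex at $u$ has at least $\hat d_u$ suitable partners,
namely the other ends of the pairs of $S_k$ at $u$. Then
$2U_k\ge\sum_u\hat d_u^{\,2}\ge4k^2/h$. In both cases $U_k\ge k^2/d$, which gives
\eqref{eq:2d}.

\emph{The product.}
Let $t$ be the largest $k\in\{0,\dots,K\}$ with $\ell_k\le k/2$. Let $B$ be the set of
heavy positions up to $t$, so that $|B|\ge t/2$. We split the factors $\rho_k$ into three
groups.
\begin{itemize}
\item The heavy positions $k\le t$ contribute at most $(2d)^{|B|}$, by \eqref{eq:2d}.
\item At the light positions $k\le t$, the count $\ell_k$ takes each of the values
$1,\dots,\ell_t$ once. By \eqref{eq:light} they contribute at most
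$4^t(t^{\ell_t}/\ell_t!)^2\le4^t\ee^{2t}\le30^t$.
\item For $t<k\le K$ we have $\rho_k\le16$ by \eqref{eq:light}. So \eqref{eq:U} gives
\[
\log\rho_k\le\rho_k-1\le16\Bigl(1-\frac{U_k}{T_k}\Bigr)\le\frac{64}{k^2}\sum_{j\le k}jy_j.
\]
As $\sum_{k\ge j}k^{-2}\le2/j$, these positions contribute at most
$\exp(128\sum_{j\le K}y_j)$.
\end{itemize}
Altogether,
\[
\prod_{k\le K}\rho_k^2\le900^t\,(4d^2)^{|B|}\prod_{j\le K}\ee^{256y_j}.
\]

Now $\ee^{256y_j}=1+O(y_j)$ and $\ee^{256y_j}\mathbf 1_{\{j\text{ heavy}\}}=O(y_j)$. By
\eqref{eq:y}, their conditional expectations given $e_1,\dots,e_{j-1}$ are at most $1+p$
and $p$ respectively, for some $p=O(d^2/m)$. We sum over the possible values of $t$ and
$B$, retaining only the requirement that the positions in $B$ are heavy, and condition
successively. This gives
\[
\E_s\prod_{k\le K}\rho_k^2
\le(1+p)^K\sum_{t=0}^K900^t\sum_{\substack{B\subseteq\{1,\dots,t\}\\|B|\ge t/2}}(4d^2p)^{|B|}
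\le(1+p)^K\sum_{t\ge0}1800^t(4d^2p)^{\lceil t/2\rceil}.
\]
Since $Kp=4d^2p=O(d^4/m)=o(1)$, the right side is $1+O(d^4/m)$. \qed

\end{document}
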